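\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\op}[2]{\lVert #1\rVert_{#2\to #2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tight Bounds for Electrical Oblivious Routing\\ on Expanders of Any Size and Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the worst-case competitive ratio of electrical routing on $\Phi$-expanders in every $\ell_p$-norm. Florescu, Kyng, Probst Gutenberg and Sachdeva proved the bound $O(\Phi^{-1}\log m)$ for multigraphs with $m$ edges. Combined with the recent localization theorem of Gurel-Gurevich, Nachmias and Sachdeva, it gives $O((\log n)^{1-\theta}(\Phi^{-1}\log m)^{\theta})$ on $n$ vertices, where $\theta=|1-2/p|$. In a capacitated graph $m$ is the total capacity, so this bound grows with the capacities for every $p\ne2$.

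We show that for $1<p<\infty$ neither the capacities nor the size of the graph are needed. For demands on a set $K$ of $k$ terminals, the ratio is $O((p^*+\log k)\Phi^{-\theta})$, where $p^*=\max\{p,p/(p-1)\}$. For a single commodity it is $O(p^*\Phi^{-\theta})$. In $\ell_\infty$, the factor $\log m$ can be replaced by $\min\{k,\log\vol(K)\}$.

We then prove matching upper and lower bounds in all of $n,m,k,p$ and $\Phi\le 1/160$, both for multigraphs and for simple graphs. As a special case, for each fixed $p\neq2$ the worst ratio on arbitrary $n$-vertex graphs is of order $n^{\theta}$ with capacities and $n^{2\theta/3}$ without, with no logarithmic factor.
\end{abstract}

\section{Introduction}

We consider multi-commodity flows in a connected undirected multigraph $G=(V,E)$ with incidence matrix $B\in\R^{V\times E}$. Given demands $\chi_i\in\R^V$, the task is to solve
\[
\min_{Bf_i=\chi_i\ \forall i}\ \Big\|\sum_i|f_i|\Big\|_p .
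\]
The objective is congestion for $p=\infty$ and total length for $p=1$. An edge of integer capacity $c$ is represented by $c$ parallel edges.

An \emph{oblivious routing} is a fixed linear map that takes each demand to a flow routing it. Its \emph{competitive ratio} is the largest factor by which it can exceed the optimum. Ratio $O(\log n)$ is achievable on every $n$-vertex graph and for every $p$ \cite{R08,ER09}. Our subject is the \emph{electrical routing} $A_{\mathcal E}=B^\top L^+$, where $L=BB^\top$ is the Laplacian. It is evaluated by one Laplacian solve and does not depend on $p$. Throughout, we write
\[
\theta=|1-2/p|,\qquad p^*=\max\{p,\,p/(p-1)\}.
\]

\paragraph{Electrical Routing on Expanders}
Kelner and Maymounkov \cite{KM11} and Lawler and Narayanan \cite{LN09} showed that electrical routing is competitive on expanders. On a $\Phi$-expander with $m$ edges, this line of work gives the ratio $O(\Phi^{-2}\log m)$, which is used in the maximum flow algorithm of \cite{KLOS14}. Florescu, Kyng, Probst Gutenberg and Sachdeva \cite{FKGS24} improved the bound to $3\Phi^{-1}\ln(2m)$ for all $p$. They also gave examples with ratio $\Omega(\Phi^{-\theta}\log m)$ for $\Phi\ge n^{-1/3}$.

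\paragraph{Localization}
The ratio in $\ell_2$ is the spectral norm of $|\Pi|$, the entrywise absolute value of $\Pi=B^\top L^+B$. Schild, Rao and Srivastava \cite{SRS18} bounded it by $O(\log^2n)$. Gurel-Gurevich, Nachmias and Sachdeva \cite{GGNS26} recently proved the bound $2\ln n$. The interpolation argument of \cite{FKGS24} then gives
\begin{equation}\label{eq:old}
O\big((\log n)^{1-\theta}\,(\Phi^{-1}\log m)^{\theta}\big),
\end{equation}
which is the best bound we know of in the literature. In another direction, Goranci, Henzinger, R\"acke and Sricharan \cite{GHRS26} showed that for every graph and every $p$ there exist resistances whose electrical routing is $O(\log n)$-competitive. Here, as in \cite{FKGS24}, the resistances are those given by the graph.

\paragraph{Beyond Interpolation}
The bound \eqref{eq:old} is tight when $m$ is polynomial in $n$, $\Phi\ge n^{-1/3}$, and any vertex may carry demand. It leaves open what happens with large capacities, with smaller conductance, and with few terminals. We will see that it is not tight in any of these three regimes.

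\subsection{Main Contributions}

We answer the following question.
\begin{quote}\itshape
How does the worst-case $\ell_p$ competitive ratio of electrical routing depend on the conductance, the number of vertices, the total capacity and the number of terminals?
\end{quote}
Let $\rho_p(G,K)$ be the competitive ratio of $A_{\mathcal E}$ over all collections of demands supported on $K\subseteq V$. The usual ratio is $\rho_p(G,V)$. Unless it has a subscript, asymptotic notation hides only absolute constants. Our first theorem does not involve the size of $G$.

\begin{theorem}\label{thm:free}
Let $G$ be a $\Phi$-expander multigraph and let $K$ be a set of $k\ge2$ vertices. Then
\begin{align}
\rho_p(G,K)&=O\big((p^*+\ln k)\,\Phi^{-\theta}\big)&&\text{for }1<p<\infty,\label{eq:free1}\\
\rho_p(G,K)&=O\big(\min\{k,\ln\vol(K)\}\,\Phi^{-\theta}\big)&&\text{for }2\le p\le\infty.\label{eq:free2}
\end{align}
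\end{theorem}

For $K=V$ and $p=\infty$, \eqref{eq:free2} recovers the main theorem of \cite{FKGS24} up to the constant. On a bounded-degree $\Phi$-expander of any size, it shows that $k$ source-sink pairs are routed with congestion within $O(\Phi^{-1}\log 2k)$ of optimal. To see the gain in \eqref{eq:free1}, take $p=4$, constant $\Phi$, and capacities exponential in $n$. Then \eqref{eq:old} gives $O(\sqrt{n\log n})$, while \eqref{eq:free1} gives $O(\log n)$.

Our main theorem gives the order of the ratio in all parameters at once. Fix integers $n,m,k\ge2$ and $0<\Phi\le1$, and fix one of two graph classes: multigraphs or simple graphs. For $r\ge1$ define
\[
M(r)=\begin{cases}m/r^2&\text{for multigraphs},\\ \min\{m/r^2,\ n^2/r^3\}&\text{for simple graphs},\end{cases}
\qquad
\begin{aligned}N(r)&=\min\{n/r,\ M(r)\},\\ J(r)&=\min\{n/r,\ \ln(2M(r))\}.\end{aligned}
\]
Let $R$ be the largest $r\le1/\Phi$ with $N(r)\ge1$. Thus $R=\min\{1/\Phi,\sqrt m,n\}$ for multigraphs and $R=\min\{1/\Phi,\sqrt m,n^{2/3}\}$ for simple graphs. Let $k_p=k$ if $p\ge2$, and $k_p=\infty$ if $p<2$.

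\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$ and $\Phi\le1/160$. The supremum of $\rho_p(G,K)$ over all $\Phi$-expanders in the class with at most $n$ vertices and at most $m$ edges, and all $K$ with $|K|\le k$, is
\[
\Theta\Big(\max_{1\le r\le R}\ r^{\theta}\Big(\ln\big(2\min\{k,N(r)\}\big)+\min\{p^*,\,k_p,\,J(r)\}\Big)\Big).
\]
The upper bound holds for all $\Phi\le1$.
\end{theorem}

The formula describes the worst examples. One takes a graph of constant conductance and stretches its edges to length $r$, which multiplies the ratio by $r^\theta$. The first term comes from stretching an expander of high girth. The second comes from stretching a cycle whose capacities grow geometrically. Three special cases are worth recording.
\begin{itemize}
\item With no limit on $n$ and $m$, the worst ratio is $\Theta((\ln k+\min\{p^*,k_p\})\Phi^{-\theta})$.
\item For $k=n$ and fixed $p\notin\{1,2,\infty\}$, it is $\Theta_p(R^\theta\ln(2N(R)))$. With arbitrary capacities and $\Phi\ge1/n$, this is $\Theta_p(\Phi^{-\theta}\ln(2n\Phi))$.
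\item For $k=n$ and $p\in\{1,\infty\}$, it is $\Theta(RJ(R))$. On simple $n$-vertex graphs with $\Phi\ge n^{-2/3}$, this is $\Theta(\Phi^{-1}\ln(2n^2\Phi^3))$.
\end{itemize}

For one commodity with an arbitrary demand vector, the first term disappears.

\begin{theorem}\label{thm:single}
Over the graphs of Theorem~\ref{thm:main}, the worst single-commodity $\ell_p$ competitive ratio of $A_{\mathcal E}$ is $\Theta(R^\theta\min\{p^*,J(R)\})$. The upper bound holds for all $\Phi\le1$. In particular, the ratio is always $O(p^*\Phi^{-\theta})$.
\end{theorem}

We do not optimize constants. We also do not determine the ratio for an intermediate number of arbitrary demand vectors, which behaves differently from the number of terminals (Remark~\ref{rem:cube}).

\subsection{Electrical Routing with Capacities and Lengths}

Give the edges of an $n$-vertex graph $G$ positive integer capacities $c(e)$ and lengths $\ell(e)$. Charge a load vector $x$ the cost $(\sum_e\ell(e)c(e)(x(e)/c(e))^p)^{1/p}$. Following \cite{FKGS24}, let $\hat G$ be obtained by replacing $e$ with a path of $\ell(e)$ hops, each consisting of $c(e)$ parallel edges. Splitting flows evenly over parallel edges preserves their cost. It also takes the electrical flow for the resistances $\ell(e)/c(e)$ to the electrical flow in $\hat G$. Only the $n$ original vertices carry demand, so \eqref{eq:free1} gives the following.

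\begin{corollary}
If $\hat G$ is a $\Phi$-expander and $1<p<\infty$, then electrical routing in $G$ with resistances $\ell(e)/c(e)$ is $O((p^*+\ln n)\Phi^{-\theta})$-competitive, whatever the capacities and lengths.
\end{corollary}

By scaling and continuity, the case of unit lengths extends to real capacities.

\subsection{Implications for Localization in $\ell_p$}

Every connected graph with $m$ edges is a $(1/m)$-expander, so Theorem~\ref{thm:main} also covers arbitrary graphs.

\begin{corollary}\label{cor:general}
Let $p\in[1,\infty]$. The largest value of $\op{|\Pi|}{p}$ over connected graphs with at most $n$ vertices and $m$ edges is $\Theta(R^\theta\min\{1/\theta,\ln(2R)\})$. Here $R=\min\{\sqrt m,n\}$ for multigraphs and $R=\min\{\sqrt m,n^{2/3}\}$ for simple graphs.
\end{corollary}

At $p=2$ this is the theorem of \cite{GGNS26}, and at $p=1$ the bound $\sqrt m$ is well known \cite{SRS18}. For fixed $p\notin\{1,2,\infty\}$, the corollary removes the logarithmic factor left by interpolation.

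\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:inf} splits an electrical flow into layers and treats $\ell_\infty$. Section~\ref{sec:free} proves Theorem~\ref{thm:free} and the upper bound of Theorem~\ref{thm:single}. Section~\ref{sec:all} proves the upper bound of Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves the lower bounds and Corollary~\ref{cor:general}. Appendix~\ref{app} adapts the localization theorem to terminals.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General Definitions}
Absolute values and inequalities of vectors and matrices are entrywise. We write $\op{X}{p}$ for the operator norm, so $\op{X}{\infty}$ is the largest absolute row sum. If $0\le X\le Y$, then $\op Xp\le\op Yp$. If $X$ is symmetric, then $\op Xp=\op X{p^*}$. We use the Riesz--Thorin theorem \cite{SW71}, which says that $\op Xp$ is a log-convex function of $1/p$. In particular,
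\begin{equation}\label{eq:RT}
\op Xp\le\op X2^{1-\theta}\,\op X\infty^{\theta}\qquad(2\le p\le\infty).
\end{equation}

\paragraph{Graphs and Expanders}
Graphs are connected and have no loops. We write $d(x)$ for the degree, $\vol(S)=\sum_{x\in S}d(x)$, and $\nabla u=B^\top u$. A graph is a \emph{$\Phi$-expander} if $|\partial S|\ge\Phi\vol(S)$ whenever $\vol(S)\le\vol(V)/2$. By the co-area formula, this is equivalent to
\begin{equation}\label{eq:l1}
\Phi\,\min_{c\in\R}\sum_xd(x)|u(x)-c|\le\|\nabla u\|_1\qquad\text{for all }u\in\R^V.
\end{equation}
We say that $u$ has \emph{median zero} if $\{u>0\}$ and $\{u<0\}$ each have at most half of the volume. The minimum in \eqref{eq:l1} is then attained at $c=0$. Put $\sigma=1/\Phi$. Applying \eqref{eq:l1} to $u|u|$ and using Cauchy--Schwarz gives Cheeger's inequality in the form
\begin{equation}\label{eq:cheeger}
\sum_xd(x)u(x)^2\le2\sigma^2\|\nabla u\|_2^2\qquad\text{if $u$ has median zero}.
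\end{equation}
Our upper bounds use expansion only through \eqref{eq:cheeger}. They therefore remain true with $\min\{1,\sqrt\lambda\}$ in place of $\Phi$, where $\lambda$ is the normalized spectral gap.

\paragraph{Parameters}
In Sections~\ref{sec:inf}--\ref{sec:all}, $G$ is a $\Phi$-expander in the chosen class with at most $n$ vertices and $m$ edges. We will use three consequences of the definitions:
\begin{itemize}
\item $J$ is decreasing and $J(R)\ge\ln2$;
\item if $R<\sigma$, then $N(R)=1$ and hence $J(R)\le1$;
\item $r'/r\le N(r)/N(r')\le(r'/r)^3$ whenever $r\le r'$.
\end{itemize}

\paragraph{Competitive Ratios}
The matrix $\Pi$ is the orthogonal projection onto gradients, and $\Pi h$ is the electrical flow with the same demand as $h$. Hence
\[
\rho_p(G,K)=\sup\frac{\|\sum_i|\Pi h_i|\|_p}{\|\sum_i|h_i|\|_p},
\]
where the supremum is over finite nonzero families of flows with each $Bh_i$ supported on $K$. The single-commodity ratio is $\op\Pi p$, and $\rho_p(G,V)=\op{|\Pi|}p$ \cite[Lemma 4.1]{FKGS24}.

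\paragraph{Electrical Flows on Terminals}
For nonempty $U\subseteq V$, let $\Pi_U$ be the orthogonal projection onto $\{\nabla u: Lu=0\text{ outside }U\}$. It has rank $|U|-1$, and $\Pi_V=\Pi$. We call $u\in\R^V$ a \emph{unit potential} if it has median zero and $\|Lu\|_1\le2$.

\begin{fact}\label{fact:proj}
\emph{(a)} If $Bh$ is supported on $U$, then $\Pi h=\Pi_Uh$. Consequently $\rho_p(G,U)\le\op{|\Pi_U|}p$.

\emph{(b)} Row $e$ of $\Pi_U$ is $\nabla u_e$ for a unit potential $u_e$. The numbers $\|\nabla u_e\|_2^2=\Pi_U(e,e)$ are at most $1$ and sum to $|U|-1$.
\end{fact}
\begin{proof}
In (a), $\Pi h$ lies in the range of $\Pi_U$, so $\Pi h=\Pi_U\Pi h=\Pi_Uh$. For (b), write $\Pi_U\one_e=\nabla u_e$, where $u_e$ has median zero and is harmonic outside $U$. Let $\phi$ equal the sign of $Lu_e$ on $U$ and be harmonic elsewhere. Then $|\phi|\le1$ by the maximum principle, and
\[
\|Lu_e\|_1=\langle Lu_e,\phi\rangle=\langle\Pi_U\one_e,\nabla\phi\rangle=\nabla\phi(e)\le2.
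\]
The remaining statements hold for every orthogonal projection of rank $|U|-1$.
\end{proof}

\section{An Upper Bound on the Competitive Ratio for $\ell_\infty$}\label{sec:inf}

This section bounds the row sums of $|\Pi_U|$ and develops the decomposition used in the rest of the paper.

\paragraph{Idea of the Proof}
We cut a unit potential at geometrically decreasing voltages. Each resulting layer of flow has $\ell_1$-norm $O(\sigma)$, and the $\ell_2$-norms of the layers decay geometrically. On $m$ edges, small $\ell_2$-norm implies small $\ell_1$-norm, so only logarithmically many layers matter. The truncation estimates are discrete versions of standard estimates for elliptic equations with $L^1$ data \cite{BBG95}.

\paragraph{Contrast with the Proof of Florescu et al.}
The proof in \cite{FKGS24} integrates over all voltage thresholds and only then interpolates. Every $p\ne2$ thereby inherits a power of $\log m$. We keep the layers apart and interpolate the late ones individually. In $\ell_p$, only $O(p^*+\log k)$ layers turn out to matter.

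\medskip
Write $T_a(z)=\max\{-a,\min\{z,a\}\}$ for truncation at height $a>0$.

\begin{lemma}\label{lem:trunc}
Let $u$ be a unit potential.

\emph{(a)} If $\psi:\R\to\R$ is nondecreasing and $1$-Lipschitz, and its range lies in an interval of length $\eta$, then $\|\nabla\psi(u)\|_2^2\le\eta$.

\emph{(b)} For all $a>0$, $\vol\{|u|\ge a\}\le4\sigma^2/a$.
\end{lemma}
\begin{proof}
Comparing edge by edge, $\|\nabla\psi(u)\|_2^2\le\langle\nabla\psi(u),\nabla u\rangle=\langle\psi(u),Lu\rangle$. This is at most $\eta$, because $Lu$ has sum zero and $\ell_1$-norm at most $2$. For (b), apply \eqref{eq:cheeger} and (a) to $T_au$ to get $a^2\vol\{|u|\ge a\}\le2\sigma^2\cdot2a$.
\end{proof}

\begin{lemma}[Layers]\label{lem:layers}
Let $u$ be a unit potential and $a_j=4^{-j}\|\nabla u\|_2^2$. There are vectors $y_0,y_1,\ldots\ge0$ with
\[
|\nabla u|=\sum_{j\ge0}y_j,\qquad\|y_j\|_1\le6\sigma,\qquad\|y_j\|_2^2\le2a_j .
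\]
Moreover, $\sum_{j<i}y_j=|\nabla(u-T_{a_i}u)|$ for every $i\ge1$.
\end{lemma}
\begin{proof}
We may assume $\nabla u\neq0$. Let $v_0=u-T_{a_1}u$ and $v_j=T_{a_j}u-T_{a_{j+1}}u$ for $j\ge1$, and put $y_j=|\nabla v_j|$. Each $v_j$ is a nondecreasing $1$-Lipschitz function of $u$. The gradients $\nabla v_j$ therefore have the same sign on each edge, which gives both identities. We have $\|y_0\|_2^2\le a_0$, and Lemma~\ref{lem:trunc}(a) gives $\|y_j\|_2^2\le2a_j$ for $j\ge1$.

Since $v_j$ vanishes where $|u|\le a_{j+1}$, Lemma~\ref{lem:trunc}(b) shows that $y_j$ has at most $16\sigma^2/a_j$ nonzero entries. By Cauchy--Schwarz, $\|y_j\|_1\le\sqrt{32}\,\sigma$.
\end{proof}

The next lemma is the only step of the upper bounds that distinguishes simple graphs. It plays the role of the $n^{2/3}$ bound of Even and Tarjan \cite{ET75} for unit-capacity flows.

\begin{lemma}\label{lem:thin}
Every unit potential $u$ has $\|\nabla u\|_1\le n$. For each $1\le r\le R$ there is a set $E_r\subseteq E$ with $|E_r|\le4r^2M(r)$ such that every unit potential $u$ has $\sum_{f\notin E_r}|\nabla u(f)|\le10r$.
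\end{lemma}
\begin{proof}
Sort the vertices by decreasing potential. The \emph{span} of an edge is the difference between the positions of its endpoints. For each prefix $S$ of the order, $\sum_{f\in\partial S}|\nabla u(f)|=\sum_{x\in S}Lu(x)\le1$. Summing over prefixes gives
\[
\sum_f\mathrm{span}(f)\,|\nabla u(f)|\le n,
\]
which proves the first statement.

If $M(r)=m/r^2$, take $E_r=E$. Otherwise $G$ is simple and $M(r)=n^2/r^3$. Let $\beta=\lceil n/r\rceil\le2n/r$, and let $E_r$ consist of the edges whose endpoints both have degree less than $4\beta$. Then $|E_r|\le2n\beta\le4n^2/r$.

Call an edge \emph{long} if its span exceeds $\beta$, and \emph{short} otherwise. Long edges carry at most $n/\beta\le r$ in total. Let $\Lambda(x)$ be the flow on the long edges at $x$, and suppose $d(x)\ge4\beta$. At least $2\beta$ edges lead from $x$ to one side of the order. At most $\beta$ of them are short, since $G$ is simple. On that side, every long edge carries at least as much as every short edge, so the side carries at most $2\Lambda(x)$. The other side carries at most $2\Lambda(x)+|Lu(x)|$. Summing over all such $x$ bounds the flow outside $E_r$ by $8r+2\le10r$.
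\end{proof}

\begin{theorem}\label{thm:inf}
For every nonempty $U\subseteq V$, we have $\op{\Pi_U}\infty=O(RJ(R))$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:proj}(b), it suffices to bound $\|\nabla u\|_1$ for a unit potential with $\|\nabla u\|_2\le1$. Lemma~\ref{lem:thin} gives the bound $n=R\cdot(n/R)$. This suffices if $R=n$, as $J(R)\ge\ln 2$. In the other cases we need the bound $O(R\ln(2M(R)))$.

If $M(R)=1$, then $\|\nabla u\|_1\le10R+\sqrt{|E_R|}\le12R$. Otherwise $R=\sigma$, and Lemma~\ref{lem:layers} gives
\[
\|\nabla u\|_1\le10R+\sum_{j\ge0}\min\big\{6R,\ 2^{-j}\sqrt{2|E_R|}\big\}=O\big(R\ln(2M(R))\big).\qedhere
\]
\end{proof}

\section{A Size-Independent Upper Bound on the Competitive Ratio for $\ell_p$}\label{sec:free}

\paragraph{Tools for $\ell_p$-Norms}
We need localization on terminals. The case $U=V$ of the following lemma is the theorem of \cite{GGNS26}. Appendix~\ref{app} obtains the general case by running their argument on a Schur complement.

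\begin{lemma}\label{lem:loc}
For every graph and every nonempty $U\subseteq V$, we have $\op{|\Pi_U|}2\le2\ln|U|$.
\end{lemma}

Fix $U$ with $|U|\ge2$. Let $Y_j$ be the matrix whose row $e$ is the $j$-th layer of the potential $u_e$ from Fact~\ref{fact:proj}(b). Bounding the spectral norm by the Frobenius norm, we get
\begin{equation}\label{eq:Y}
|\Pi_U|=\sum_{j\ge0}Y_j,\qquad\op{Y_j}\infty\le6\sigma,\qquad\op{Y_j}2\le2^{-j}\sqrt{2|U|}.
\end{equation}
The partial sum $Y_{<i}=\sum_{j<i}Y_j$ satisfies $0\le Y_{<i}\le|\Pi_U|$. Lemma~\ref{lem:loc} and \eqref{eq:RT} therefore give
\begin{equation}\label{eq:head}
\op{Y_{<i}}p\le(2\ln|U|)^{1-\theta}(6\sigma i)^\theta=O\big(\sigma^\theta(\ln|U|+i)\big)\qquad(2\le p\le\infty).
\end{equation}

\begin{lemma}\label{lem:key}
For $2\le p<\infty$ and nonempty $U$, we have $\op{|\Pi_U|}p=O(\sigma^\theta(\ln|U|+p))$.
\end{lemma}
\begin{proof}
If $|U|=1$, then $\Pi_U=0$. Otherwise let $i=\lceil\log_2\sqrt{2|U|}\rceil$, and bound $Y_{<i}$ by \eqref{eq:head}. For the later layers, \eqref{eq:RT} and \eqref{eq:Y} give
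\[
\sum_{j\ge i}\op{Y_j}p\le(6\sigma)^\theta\sum_{j\ge i}2^{-2(j-i)/p}=O(p\,\sigma^\theta).\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{thm:free}}
The bound \eqref{eq:free1} follows from Fact~\ref{fact:proj}(a), Lemma~\ref{lem:key} and the symmetry of $|\Pi_K|$.

For \eqref{eq:free2}, let $p\ge2$ and $U=K$. We are free to change the potentials $u_e$ away from the terminals. Indeed, suppose that $\phi_e=u_e$ on $K$ and that $Bh$ is supported on $K$. Then
\[
(\Pi h)(e)=\langle\nabla u_e,h\rangle=\langle u_e,Bh\rangle=\langle\phi_e,Bh\rangle=\langle\nabla\phi_e,h\rangle .
\]
Hence $\rho_p(G,K)\le\op Xp$, where $X(e,f)=|\nabla\phi_e(f)|$. We make two choices of $\phi_e$.

For the first, let $i=\lceil\log_4\vol(K)\rceil$ and $a=4^{-i}\Pi_K(e,e)$, and put
\[
\phi_e=(u_e-T_au_e)+\one_K\cdot T_au_e .
\]
Then $X\le Y_{<i}+Z$, where row $e$ of $Z$ is $|\nabla(\one_K\cdot T_au_e)|$. Row $e$ of $Z$ has sum at most $a\vol(K)\le1$, and its entries are at most $2a$. Each column of $Z$ thus has sum at most $2\cdot4^{-i}\sum_e\Pi_K(e,e)\le2$. So $\op Zp\le2$, and \eqref{eq:head} gives $\op Xp=O(\sigma^\theta\ln\vol(K))$.

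For the second, note that the values in $\{0\}\cup u_e(K)$ cut the real line into at most $k$ bounded gaps and two rays. In each gap, let $I$ be the half that is farther from $0$, and let $\psi_I(z)=\int_0^z\one_I$. Put $\phi_e=2\sum_I\psi_I(u_e)$. Then $\phi_e=u_e$ on $K$, and $|\nabla\phi_e|\le2|\nabla u_e|$. By Lemma~\ref{lem:loc}, $\op X2\le4\ln k$.

If $I$ has length $\eta$, then $\psi_I(u_e)$ vanishes where $|u_e|<\eta$. By Lemma~\ref{lem:trunc}, its gradient has at most $4\sigma^2/\eta$ nonzero entries and squared $\ell_2$-norm at most $\eta$. Its $\ell_1$-norm is therefore at most $2\sigma$. Thus $\op X\infty\le4k\sigma$, and \eqref{eq:RT} gives $\op Xp\le4k\sigma^\theta$. \qed

\paragraph{Proof of the Upper Bound in Theorem \ref{thm:single}}
Since $\op\Pi2=1$, Theorem~\ref{thm:inf}, \eqref{eq:RT} and symmetry give $\op\Pi p=O(R^\theta J(R))$. If $R<\sigma$, then $J(R)\le1$ and we are done. It remains to prove $\op\Pi p=O(p^*\sigma^\theta)$ for $1<p\le2$.

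If $\|h\|_1\le1$, then $\Pi h=\nabla u$ for a unit potential $u$. On edges with no endpoint in $\{|u|\ge a\}$, we have $\nabla u=\nabla T_au$. Lemma~\ref{lem:trunc} with $a=\sigma t$ gives
\[
\#\{e:|\Pi h(e)|>t\}\le\frac{4\sigma^2}a+\frac{2a}{t^2}=\frac{6\sigma}t .
\]
We now apply Marcinkiewicz's argument. Split an arbitrary $h$ according to whether $|h(e)|>\sigma t$. This gives
\[
\#\{e:|\Pi h(e)|>2t\}\le\frac{6\sigma}t\sum_{|h(e)|>\sigma t}|h(e)|+\frac1{t^2}\sum_{|h(e)|\le\sigma t}h(e)^2 .
\]
For $1<p<2$, integrating against $pt^{p-1}\,dt$ yields
\[
2^{-p}\|\Pi h\|_p^p\le p\Big(\frac6{p-1}+\frac1{2-p}\Big)\sigma^{2-p}\|h\|_p^p .
\]
Since $(2-p)/p=\theta$, this proves the bound for $p\le4/3$. Riesz--Thorin interpolation between $4/3$ and $2$ covers the remaining $p$. \qed

\begin{remark}\label{rem:cube}
In Theorem~\ref{thm:free}, the number of terminals cannot be replaced by the number of demand vectors. Take the cube $\{\pm1\}^d$ and join each $x$ to $-x$. Let $v_i(x)=x_i$. Let $h_i$ equal $2\nabla v_i$ on cube edges and $0$ on the added edges. Then $Bh_i=4v_i=Lv_i$, so $\Pi h_i=\nabla v_i$. The flows $h_i$ put load $4$ on each of the $d2^{d-1}$ cube edges. The electrical flows put load $2d$ on each of the $2^{d-1}$ added edges. So $d$ demand vectors force ratio at least $\sqrt d/2$ in $\ell_2$.
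\end{remark}

\section{A Tight Upper Bound on the Competitive Ratio for Every Conductance}\label{sec:all}

We now prove the upper bound of Theorem~\ref{thm:main}. The bounds obtained so far combine as follows.

\begin{lemma}\label{lem:U}
For $2\le p\le\infty$ and nonempty $U$, we have $\op{|\Pi_U|}p=O(R^\theta(\ln|U|+\min\{p,J(R)\}))$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:loc}, Theorem~\ref{thm:inf} and \eqref{eq:RT} give $O(R^\theta(\ln|U|+J(R)))$. If $p<J(R)$, then $R=\sigma$ and Lemma~\ref{lem:key} applies.
\end{proof}

It remains to replace $\ln|U|$ by roughly $\ln N(R)$ when $U=V$. The idea is that, at length scale $r$, only about $N(r)$ vertices need to be terminals. When $N(r)=n/r$ we choose them at random, as in the dynamic Schur complements of \cite{DGGP19}.

\begin{lemma}\label{lem:sample}
Let $r\ge1$. Let $U$ consist of one fixed vertex and a sample that contains each vertex independently with probability $1/r$. Then every row of $\E|\Pi-\Pi_U|$ has sum at most $2r$.
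\end{lemma}
\begin{proof}
First fix $U$. For $a\in V$, let $\gamma_a(y)$ be the expected number of visits to $y$ by a random walk from $a$ before it hits $U$, divided by $d(y)$. Then $\gamma_a\ge0$, $\gamma_a=0$ on $U$, and $L\gamma_a=\one_a$ outside $U$.

Let $B\one_e=\one_a-\one_b$ and $v=\gamma_a-\gamma_b$. The demand of $\one_e-\nabla v$ is supported on $U$. Also $\Pi_U\nabla v=0$, because $v$ vanishes on $U$. Fact~\ref{fact:proj}(a) gives $(\Pi-\Pi_U)\one_e=\nabla v$. It therefore suffices to show that $\E\|\nabla\gamma_a\|_1\le r$.

For $x\notin U$, let $\pi_x$ be the probability that the walk from $a$ visits $x$ before $U$. By the strong Markov property, $\gamma_a=\gamma'+\pi_x\gamma_x$, where $\gamma'\ge0$ counts the visits made before hitting $U\cup\{x\}$. In particular $\gamma'(x)=0$. The function $\gamma_x$ is maximal at $x$, so summing over the edges $xy$ at $x$ gives
\[
\sum_{xy}\max\{0,\gamma_a(x)-\gamma_a(y)\}\le\pi_x\sum_{xy}(\gamma_x(x)-\gamma_x(y))=\pi_x .
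\]
Every edge that carries flow has its higher endpoint outside $U$. Hence $\|\nabla\gamma_a\|_1\le\sum_{x\notin U}\pi_x$, which is the expected number of distinct vertices visited before $U$.

Now average over $U$. The $i$-th distinct vertex of a given walk is visited before $U$ only if none of the first $i$ was sampled. Thus $\E\|\nabla\gamma_a\|_1\le\sum_{i\ge1}(1-1/r)^i\le r$.
\end{proof}

Define $r_0=R$ and $r_j=\max\{1,2^{-j/\theta}R\}$ for $j\ge1$. If $\theta=0$, we read this as $r_j=1$.

\begin{theorem}\label{thm:scales}
For $2\le p\le\infty$, we have $\op{|\Pi|}p=O(R^\theta(\ln(2N(r_1))+\min\{p,J(R)\}))$.
\end{theorem}
\begin{proof}
We have $|V|\le\min\{n,m+1\}\le2N(1)$. So the case $p=2$ follows from Lemma~\ref{lem:loc}. The case $p=\infty$ is Theorem~\ref{thm:inf}. Let $2<p<\infty$ and $1/p+1/q=1$. It suffices to bound $\sum_{e,f}|\Pi(e,f)|g(e)h(f)$ for positive vectors $g,h$ with $\|g\|_q=\|h\|_p=1$.

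Let $t$ be the least $j\ge1$ with $r_j=1$. Using the sets from Lemma~\ref{lem:thin}, define the edge weights
\[
\omega=g^q+h^p+\sum_{j=0}^{t-1}\frac{\one_{E_{r_j}}}{2^{j+3}\,r_j^2M(r_j)} .
\]
Then $\|\omega\|_1\le3$, and
\begin{equation}\label{eq:omega}
g(e)h(f)\le\omega(e)^{1/q}\omega(f)^{1/p}
=\omega(e)\Big(\frac{\omega(f)}{\omega(e)}\Big)^{1/p}
=\sqrt{\omega(e)\omega(f)}\,\Big(\frac{\omega(e)}{\omega(f)}\Big)^{\theta/2}.
\end{equation}
Let $F_j=\{(e,f):\omega(e)\ge r_j^2\,\omega(f)\}$ for $0\le j<t$, and let $F_t=E\times E$. These sets increase with $j$.

\begin{claim}
For each $0\le j\le t$ there are a random nonempty set $U_j\subseteq V$ and a matrix $X_j\ge0$ such that
\[
\E|U_j|\le49\cdot2^jN(r_j),\qquad\op{X_j}\infty\le10r_j,\qquad|\Pi|\le\E|\Pi_{U_j}|+X_j\ \text{ on }F_j .
\]
Moreover, $X_t=0$.
\end{claim}
\begin{proof}
For $j=t$, take $U_t=V$. For $j<t$ with $N(r_j)=n/r_j$, take $U_j$ from Lemma~\ref{lem:sample} with $r=r_j$, and let $X_j=\E|\Pi-\Pi_{U_j}|$.

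Otherwise $N(r_j)=M(r_j)$. Call $e$ \emph{heavy} if $\omega(e)\ge1/(2^{j+3}M(r_j))$. There are at most $24\cdot2^jM(r_j)$ heavy edges. Let $U_j$ consist of their endpoints and one fixed vertex. Let $X_j$ agree with $|\Pi|$ on the columns outside $E_{r_j}$ and vanish on the others. Its row sums are at most $10r_j$ by Lemma~\ref{lem:thin}. If $(e,f)\in F_j$ and $f\in E_{r_j}$, then $e$ is heavy by the definition of $\omega$. Fact~\ref{fact:proj}(a) and symmetry then give $\Pi(e,f)=\Pi_{U_j}(e,f)$.
\end{proof}

We apply the claim with index $0$ on $F_0$, and with index $j$ on $F_j\setminus F_{j-1}$. Note that $r_j^\theta=2^{-j}R^\theta$ for $j<t$. There are three kinds of terms.

First, for $j<t$ the third expression in \eqref{eq:omega} is at most $\omega(e)r_j^{-2/p}$ on $F_j$. So $X_j$ contributes at most $3\cdot10r_j^{1-2/p}=30\cdot2^{-j}R^\theta$. These terms sum to $O(R^\theta)$.

Second, by Lemma~\ref{lem:U} and Jensen's inequality, $\E|\Pi_{U_0}|$ contributes at most
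\[
\E\op{|\Pi_{U_0}|}p=O\big(R^\theta(\ln(2N(R))+\min\{p,J(R)\})\big).
\]
Here $N(R)\le N(r_1)$.

Third, for $1\le j\le t$ the last expression in \eqref{eq:omega} is at most $r_{j-1}^\theta\sqrt{\omega(e)\omega(f)}$ outside $F_{j-1}$. By Lemma~\ref{lem:loc} and Jensen's inequality, $\E|\Pi_{U_j}|$ contributes at most
\begin{equation}\label{eq:third}
3\cdot2^{1-j}R^\theta\cdot2\ln\big(49\cdot2^jN(r_j)\big).
\end{equation}
We have $N(r_j)\le N(r_1)^{3j}$. This is clear for $j=1$. If $2\le j\le t$, then $r_1=2^{-1/\theta}R$, so $N(r_1)\ge2^{1/\theta}$ and $N(r_j)\le2^{3(j-1)/\theta}N(r_1)$. Hence \eqref{eq:third} is $O(j2^{-j}R^\theta\ln(2N(r_1)))$. Summing over $j$ finishes the proof.
\end{proof}

\paragraph{Proof of the Upper Bound in Theorem \ref{thm:main}}
The ratio $\rho_p(G,K)$ is at most both $\op{|\Pi_K|}{p^*}$ and $\op{|\Pi|}{p^*}$. By Lemma~\ref{lem:U} and Theorem~\ref{thm:scales},
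\[
\rho_p(G,K)=O\Big(R^\theta\big(\ln(2\min\{k,N(r_1)\})+\min\{p^*,J(R)\}\big)\Big).
\]
If $p\ge2$ and $k<J(R)$, then $R=\sigma$, and \eqref{eq:free2} gives $\rho_p(G,K)=O(kR^\theta)$. So we may add $k_p$ to the last minimum. Finally, $R^\theta\le2r_1^\theta$ and $J(R)\le J(r_1)$. Thus $\rho_p(G,K)$ is at most a constant times the term $r=r_1$ of the maximum in Theorem~\ref{thm:main}. \qed

\section{A Matching Lower Bound on the Competitive Ratio}\label{sec:lower}

We use the stretching construction of \cite{FKGS24}, modified to save vertices. We apply it to two base graphs.

\begin{definition}
Let $H$ be a multigraph and let $s\ge4$ be a perfect square. The graph $H^s$ replaces each edge $ab$ of $H$ by two routes. The \emph{thin route} is a path of two edges. The \emph{thick route} has layers $Z_0=\{a\},Z_1,\dots,Z_s=\{b\}$, with exactly $s$ edges between consecutive layers. Each vertex of $Z_i$ has $s/|Z_i|$ edges to each neighboring layer.
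\begin{itemize}
\item In the \emph{multigraph version}, every layer is a single vertex. Parallel edges of $H$ share the inner vertices of their routes, but not the edges.
\item In the \emph{simple version}, $|Z_1|=|Z_{s-1}|=s$ and the other inner layers have $\sqrt s$ vertices. Consecutive layers of size $\sqrt s$ are joined by complete bipartite graphs. No inner vertices are shared.
\end{itemize}
\end{definition}

Both versions have $(s^2+2)|E(H)|$ edges. The first adds $s$ vertices for each adjacent pair of $H$. The second adds at most $2s^{3/2}$ vertices for each edge of $H$, and it is a simple graph.

\begin{lemma}\label{lem:stretch}
If $H$ is a $(1/8)$-expander, then $H^s$ is a $1/(40s)$-expander. If a collection of demands has ratio $\rho$ in $H$, then it has ratio at least $s^\theta\rho/3$ in $H^s$.
\end{lemma}
\begin{proof}
Let $u$ be a function on the vertices of $H^s$. For an edge $e=a_eb_e$ of $H$, let $\Delta_e$ be the sum of $|\nabla u|$ over its two routes. The thick route is a union of $s$ edge-disjoint paths of length $s$ from $a_e$ to $b_e$. Hence $|u(a_e)-u(b_e)|\le\Delta_e/s$. Likewise, the sum of $|u(z)-u(a_e)|$ over both endpoints $z$ of all edges of the two routes is at most $2s\Delta_e$. By \eqref{eq:l1} for $H$, there is a number $c$ with $\sum_e|u(a_e)-c|\le8\|\nabla u\|_1/s$. Therefore
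\[
\sum_zd(z)|u(z)-c|\le\sum_e\big(2s\Delta_e+2(s^2+2)|u(a_e)-c|\big)\le40s\|\nabla u\|_1 ,
\]
which proves the expansion bound.

A potential on $V(H)$, extended linearly along each route, is harmonic at the inner vertices. The thin route has conductance $1/2$ and the thick route has conductance $1$. So an electrical flow $f$ in $H$ corresponds to the electrical flow in $H^s$ with $f(e)/3$ on each thin edge and $2f(e)/(3s)$ on each thick edge. The cost of electrical routing is thus multiplied by at least $\max\{1/3,\ 2s^{2/p-1}/3\}$.

Any routing in $H$ can be sent through the thin routes alone, or spread evenly over the thick routes alone. The optimal cost is thus multiplied by at most $\min\{2,s^{2/p-1}\}$. The quotient of the two factors is at least $s^\theta/3$, both for $p\ge2$ and for $p\le2$.
\end{proof}

\begin{lemma}\label{lem:girth}
For every sufficiently large $x$ there is a $(1/8)$-expander $H$ with at most $\sqrt x/40$ edges such that $\rho_p(H,V(H))=\Omega(\ln x)$ for all $p$.
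\end{lemma}
\begin{proof}
Lubotzky, Phillips and Sarnak \cite{LPS88} construct, for every large prime $z\equiv1\pmod4$, a $6$-regular graph with at most $z^3$ vertices, girth $g\ge2\log_5z$, and second adjacency eigenvalue at most $2\sqrt5$. Its conductance is at least $(1-\sqrt5/3)/2>1/8$. Choose such a prime $z\in[x^{1/8},x^{1/7}]$.

The flow $\Pi\one_e$ sends $1-\Pi(e,e)$ units between the endpoints of $e$ without using $e$. These units travel distance at least $g-1$. The trace of $\Pi$ is $|V|-1<|E|/3$. So the average entry of $|\Pi|\one$ is at least $\frac23(g-1)$, and $\||\Pi|\one\|_p\ge\frac23(g-1)\|\one\|_p$.
\end{proof}

\begin{lemma}\label{lem:cycle}
For an integer $D\ge2$, let $H$ have vertices $0,\dots,D$. Put $2^i$ parallel edges between $i-1$ and $i$, and one edge $e_0$ between $0$ and $D$. Then $H$ is a $(1/3)$-expander. If $D\le p^*$, then some single demand has $\ell_p$ ratio at least $D/8$. For $p\le2$, this demand can be taken to be supported on two vertices.
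\end{lemma}
\begin{proof}
Given a cut, let $i$ be the largest index for which $i-1$ and $i$ are separated. The cut has at least $2^i$ edges. One of its sides lies in $\{0,\dots,i-1\}$, which has volume at most $3\cdot2^i$. This proves the expansion bound.

Let $p\le2$. The path from $0$ to $D$ has resistance less than $1$, so it carries at least half of $\Pi\one_{e_0}$. Using $p-1=p/p^*$ and $D\le p^*$, we get
\[
\|\Pi\one_{e_0}\|_p^p\ge\sum_{i=1}^D2^i\,2^{-(i+1)p}=2^{-p}\sum_{i=1}^D2^{-ip/p^*}\ge4^{-p}D .
\]
Hence $\|\Pi\one_{e_0}\|_p\ge D^{1-1/p^*}/4\ge D^{1-1/D}/4\ge D/8$, while $\|\one_{e_0}\|_p=1$. The case $p>2$ follows because $\op\Pi p$ is unchanged when $p$ is replaced by its conjugate exponent.
\end{proof}

\paragraph{Proof of the Lower Bounds in Theorems \ref{thm:main} and \ref{thm:single}}
Fix $1\le r\le R$, and let $s$ be the largest perfect square with $s\le\max\{4,r/40\}$. Then $r/160\le s\le4r$. Since $\Phi\le1/160$, we also have $40s\le1/\Phi$. So $H^s$ is a $\Phi$-expander whenever $H$ is a $(1/8)$-expander. We use the version of $H^s$ that belongs to the chosen class.

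We first obtain ratio $\Omega(r^\theta)$ with one commodity and two terminals. If $r<160$, the graph consisting of a single edge suffices. If $r\ge160$, let $H$ be a single edge. Then $H^s$ has at most $r^2\le m$ edges. It has at most $r\le n$ vertices in the multigraph version, and at most $r^{3/2}\le n$ in the simple version. Lemma~\ref{lem:stretch} gives the ratio.

We treat the two terms of Theorem~\ref{thm:main} separately. By the previous paragraph, we may assume in each case that the term exceeds a large absolute constant. Say that $H$ \emph{fits} if it has at most $n/(40r)$ adjacent pairs and at most $\sqrt{M(r)}/40$ edges. If $H$ fits, then $H^s$ has at most $18r^2|E(H)|\le m$ edges. In the multigraph version, it has at most $s+2\le6r$ vertices per adjacent pair of $H$, hence at most $n$. In the simple version, it has at most $18r^{3/2}|E(H)|\le n$ vertices.

For the first term, apply Lemma~\ref{lem:girth} with $x=\min\{k,N(r)\}$. The resulting graph $H$ fits and has at most $k$ vertices. With $K=V(H)$, Lemma~\ref{lem:stretch} gives ratio $\Omega(r^\theta\ln x)$.

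For the second term, let $b=\min\{p^*,k_p,J(r)\}$ and apply Lemma~\ref{lem:cycle} with $D=\lfloor b/100\rfloor$. The resulting graph has $D+1$ adjacent pairs and fewer than $2^{D+1}$ edges. It fits, because $n/r\ge b$ and $M(r)\ge\exp(b)/2$. The demand uses two terminals if $p<2$, and at most $D+1\le k$ terminals otherwise. Lemma~\ref{lem:stretch} gives ratio $\Omega(r^\theta b)$.

This proves Theorem~\ref{thm:main}. The last construction uses one commodity, so the choice $r=R$ and $k=n$ proves Theorem~\ref{thm:single}. \qed

\paragraph{Proof of Corollary \ref{cor:general}}
Take $k=n$ and $\Phi=\min\{1/m,1/160\}$ in Theorem~\ref{thm:main}. Then $N(R)=1$, so $\ln(2N(r))=\Theta(\ln(2R/r))$ and $J(r)\le3R/r$. The maximum of $r^\theta\ln(2R/r)$ over $[1,R]$ is $\Theta(R^\theta\min\{1/\theta,\ln(2R)\})$. The second term contributes at most $r^\theta(p^*)^{1-\theta}(3R/r)^\theta=O(R^\theta)$, because $(p^*)^{1-\theta}=(p^*)^{2/p^*}$ is bounded. For $p^*=\infty$, this factor is read as $1$. \qed

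\appendix
\section{Appendix -- Localization on Terminals}\label{app}

We prove Lemma~\ref{lem:loc} by the heat kernel and entropy argument of \cite{GGNS26}. The only change is that the heat flow runs on $U$ and is extended harmonically to $V$.

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
We may assume $|U|\ge2$. The matrix $|\Pi_U|$ is symmetric and nonnegative. It therefore suffices to bound $g^\top|\Pi_U|g$ for $g>0$ with $\|g\|_2=1$.

Let $P\in\R^{V\times U}$ be the harmonic extension matrix. It is nonnegative, its rows sum to $1$, and it is the identity on $U$. The Schur complement $S=P^\top LP$ is the Laplacian of a connected weighted graph on $U$. For $\phi\in\R^U$, the vector $LP\phi$ equals $S\phi$ on $U$ and vanishes elsewhere.

Define probability vectors $\nu$ on $V$ and $\mu$ on $U$ by $\nu(x)=\frac12\sum_{e\ni x}g(e)^2$ and $\mu=P^\top\nu$. Both are positive. Let $W=\mathrm{diag}(\mu)$, and for $x\in U$ put
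\[
\kappa_t^x=\exp(-tW^{-1}S)\,W^{-1}\one_x .
\]
This is the heat kernel of a reversible chain on $U$. It is positive for $t>0$, satisfies $\mu^\top\kappa_t^x=1$, and tends to $\one$ as $t\to\infty$.

Let $Q=B^\top PW^{-1/2}$. Then $Q$ has the same range as $\Pi_U$, and $Q^\top Q=W^{-1/2}SW^{-1/2}$. Moreover, $Q\exp(-tQ^\top Q)\one_x=\sqrt{\mu(x)}\,\nabla P\kappa_t^x$. Hence
\begin{equation}\label{eq:heat}
\Pi_U=2\int_0^\infty Q\exp(-2tQ^\top Q)Q^\top dt
=2\sum_{x\in U}\mu(x)\int_0^\infty(\nabla P\kappa_t^x)(\nabla P\kappa_t^x)^\top dt .
\end{equation}

Fix $x$ and $t>0$, and write $\kappa=\kappa^x_t$ and $\psi=P\kappa>0$. The logarithmic mean is at most the arithmetic mean, so $(a-b)^2\le\frac{a+b}2(a-b)(\ln a-\ln b)$ for $a,b>0$. By Cauchy--Schwarz,
\[
\langle g,|\nabla\psi|\rangle^2\le(\nu^\top\psi)\,\langle L\psi,\ln\psi\rangle
=(\mu^\top\kappa)\,\langle S\kappa,\ln\kappa\rangle
=-\frac d{dt}\sum_{y\in U}\mu(y)\kappa(y)\ln\kappa(y).
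\]
The last sum equals $\ln(1/\mu(x))$ at $t=0$ and tends to $0$ as $t\to\infty$. Taking absolute values in \eqref{eq:heat} and integrating, we obtain
\[
g^\top|\Pi_U|g\le2\sum_{x\in U}\mu(x)\ln\frac1{\mu(x)}\le2\ln|U|.\qedhere
\]
\end{proof}

\end{document}
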